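\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\def\bq{\begin{quote}\em\small}
\def\eq{\end{quote}}
\newcommand{\post}[2]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{{\em #1:} #2}}\medskip}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\sep}[3]{\langle #1,#2\,|\,#3\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{THE EPR DEPENDENCE AND RELATIVITY:\\ LIGHT CONE OR ABSOLUTE TIME}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A causal account of the correlations of Einstein, Podolsky and Rosen (EPR) needs influences that leave the light cone. It is known that, if a privileged frame is granted, these influences cannot have a fixed finite speed or a fixed finite range without allowing faster-than-light messages. We determine what they can be when no frame is granted. The relation ``$p$ can influence $q$'' may vary from place to place, need not be transitive, and may be drawn at random in each run. We ask that two linked measurements respect the certain predictions of quantum mechanics, and that the averaged statistics carry no faster-than-light signal. We prove that, in Minkowski spacetime with at least two space dimensions, two possibilities remain. Almost surely, either the relation is exactly that of the light cone, or it is, up to a null set of events, the order of a global time function. The probability of a link is therefore the same for almost all spacelike pairs, and one Bell test bounds it from below everywhere. We also show that drawing the absolute time at random cannot restore Poincar\'e invariance.
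\end{abstract}

\tableofcontents

\section{Introduction.}

The EPR argument \cite{EPR} rests on predictions made with certainty about a distant system. In his reading of it, Roussel \cite{Roussel} concludes that a realist cannot escape a dependence at a distance. Decoherence does not remove it, nor would hidden parameters placed in the environment. He asks that this dependence be studied as a physical object, and in particular that its relation to special relativity be made precise.

That conclusion is qualitative: some influence must leave the light cone. A series of later theorems has excluded particular forms of this influence. Each starts from a chosen model and shows that it would let observers communicate faster than light.

Here the form of the influence is the unknown. We show that it obeys an alternative with two terms. Either no influence leaves the light cone, or the influences order almost all events of spacetime by an absolute time. A privileged simultaneity, which earlier work took as a hypothesis, becomes a conclusion.

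We first recall what is known, then state the hypotheses and the alternative. The proof occupies Sections \ref{core} to \ref{geometry}, and Section \ref{return} draws the consequences.

\section{The speed of the influence, too narrow a question.}

\subsection{What has been established.}

{\bf 1)} Bell's theorem \cite{Bell} and the experiments that test it, for example \cite{Hensen}, exclude influences confined to the light cone, provided the settings are freely chosen. Experiments with two stations can also bound the speed $v$ of a faster influence from below \cite{Salart}. They cannot show that it is infinite.

{\bf 2)} Scarani and Gisin \cite{SG} proposed to use three stations and the impossibility of signalling. Coretti, H\"anggi and Wolf \cite{CHW} isolated a useful property, the {\em transitivity of nonlocality}: the correlations of two pairs force the third pair to be nonlocal. Their example is not quantum. Chen et al.\ \cite{Chen} later obtained a quantum version for states rather than for correlations.

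{\bf 3)} The decisive step is due to Bancal et al.\ \cite{Bancal}. Any model with a finite speed $v>c$ that agrees with quantum mechanics when the influences arrive in time allows faster-than-light communication. Barnea et al.\ \cite{Barnea} reduced the number of stations from four to three. The setting is explicit:
\bq
We derive our results assuming that the speed of causal influences $v$ is defined with respect to a privileged reference frame (or a particular foliation of spacetime into spacelike hyperplanes). {\em \cite{Bancal}}
\eq

{\bf 4)} Scarani, Bancal, Suarez and Gisin \cite{SBSG} then raised the general question:
\bq
\ldots letting $v=\infty$ amounts to allow for an instantaneous connection between arbitrarily distant points in space. Is this the last option in absence of faster-than-light communication?
\eq
They excluded two more options: an instantaneous influence of finite range, and an influence tied to the rest frame of each apparatus.

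{\bf 5)} Recently Li, Hu, Deng and Scarani \cite{Li} have given much simpler and more robust inequalities against finite speeds. Their setting, like that of the review \cite{DSG}, is still a cone of fixed speed in a privileged frame.

{\bf 6)} Another line of work concerns Lorentz invariance. Hardy \cite{Hardy}, Gisin \cite{Gisin} and Rutzinger \cite{Rutz} exclude various covariant accounts by comparing the time orders of different frames. Valentini \cite{Valentini} argues for absolute simultaneity from the signals that hidden variables would permit out of equilibrium. None of these works derives a global time from the absence of signals.

\subsection{What these results leave open.}

An influence could be instantaneous in some directions only, or inside some region, or during some epoch. It could be delayed across a surface. No homogeneous cone describes such cases.

Its reach could also be a hidden variable, different in each run. This case raises a new difficulty. The arguments above exhibit a signal for a given arrangement of the influences, but only the average over all arrangements is observed. The signal produced in some runs might be cancelled by an opposite signal produced in others.

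\section{The hypotheses and the alternative they lead to.}

\subsection{Spacetime.}

Let $M=\mathbb{R}^{1+d}$ be Minkowski spacetime, with $d\ge2$ and the speed of light equal to 1. We write $p\le q$ if $q$ lies in the closed future cone $J^+(p)$, and $p\ll q$ if it lies in the open cone $I^+(p)$. The past cones are $J^-$ and $I^-$.

A {\em retarded time} is a linear function
\[
u_n(t,\vec x)=t-n\cdot\vec x,\qquad n\in\mathbb{R}^d,\quad |n|=1 .
\]
One has $p\le q$ exactly when $u(p)\le u(q)$ for every retarded time $u$. Orthochronous Lorentz transformations permute the retarded times up to positive factors.

We write $\sep{p}{q}{r}$ if some retarded time satisfies $u(p)<u(r)$ and $u(q)<u(r)$. The results obtained at $p$ and $q$ can then be compared before light from $r$ arrives. Indeed, let $u=u_n$ and $\max(u(p),u(q))<\ell<u(r)$. For large $R$, the point $(\ell+R,Rn)$ lies in $I^+(p)\cap I^+(q)$ and outside $J^+(r)$.

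If $p,q,r$ are non-collinear points of a spacelike plane, then $\sep pqr$ holds. To see this, use a frame in which the plane is at constant time. Take $n$ in the plane, perpendicular to the line $pq$ and pointing from $r$ towards that line.

\subsection{Four postulates.}

A model provides a random relation $p\to q$ on $M$, read ``the setting at $p$ can influence the outcome at $q$''. Each event $\{p\to q\}$ is measurable. Two points are {\em linked} if $p\to q$ or $q\to p$.

An {\em experiment} consists of three distinct points, a finite-dimensional quantum state shared among them, and a finite list of measurements (POVMs) at each point. Each list includes the trivial measurement, for which the station is called {\em idle}. A pair of outcomes at two stations is {\em possible} if its Born probability, for the settings used there, is not zero.

\post{Postulate 1 (the relation)}{In every realisation, $p\to p$; if $p'\le p\to q\le q'$ then $p'\to q'$; and there is no chain $p_0\to p_1\to\dots\to p_k$ with $p_k\ll p_0$. The law of the relation is the same for all experiments.}

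\post{Postulate 2 (causality)}{In each experiment the outcomes are measurable functions of the settings and of a variable $\lambda$, which includes the relation and is independent of the settings. For given $\lambda$, the outcome at $q$ does not vary with the setting at $p$ unless $p\to q$.}

\post{Postulate 3 (EPR certainty)}{Suppose one station is idle. Then, almost surely, if the other two are linked their pair of outcomes is possible.}

\post{Postulate 4 (no faster-than-light signal)}{If $\sep pqr$, the joint law of the outcomes at $p$ and $q$, averaged over $\lambda$, does not depend on the setting at $r$.}

Postulate 1 says that ordinary signals can extend an influence, and that influences never return to their own past. It assumes no symmetry, continuity or transitivity. Mutual influence is allowed, as in Bohm's theory.

In Postulate 2, the variable $\lambda$ may contain the microscopic state of the environment. It may also contain the random numbers of a stochastic model in which outcomes are generated successively.

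Postulate 3 is weaker than the hypothesis of \cite{Bancal,Barnea}, which asks for the full quantum statistics along chains of connected measurements. It concerns two active stations only, and only predictions made with certainty. It requires nothing of unlinked stations.

Postulate 4 forbids only signals that could actually be read. It is thus weaker than the usual no-signalling conditions, and it allows the ``jamming'' of \cite{GPR,HR}.

We write $p\Rightarrow q$ if $p\to q$ holds and $q\to p$ does not. Postulate 1 gives
\begin{equation}\label{strict}
p'\ll p\to q\le q'\quad\text{or}\quad p'\le p\to q\ll q'\qquad\text{implies}\qquad p'\Rightarrow q',
\end{equation}
because $q'\to p'$ would close a forbidden chain.

\subsection{The alternative.}

\begin{theorem}\label{main}
Under Postulates 1 to 4, almost surely exactly one of the following holds.
\begin{itemize}
\item[i)] {\bf Light cone.} For all $p,q\in M$, one has $p\to q$ if and only if $p\le q$.
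\item[ii)] {\bf Absolute time.} There are a function $T:M\to\mathbb{R}$, strictly increasing along future-directed timelike curves, and a set $N\subset M$ of Lebesgue measure zero, such that $T$ is continuous at every point outside $N$ and, for all $p,q\notin N$,
\[
T(p)<T(q)\quad\text{implies}\quad p\Rightarrow q .
\]
\end{itemize}
If $\pi$ is the probability of ii), then every spacelike pair is linked with probability at most $\pi$, and Lebesgue-almost every spacelike pair is linked with probability exactly $\pi$.
\end{theorem}

The level sets of $T$ are the surfaces of simultaneity. They contain no timelike pair and have measure zero. They need not be smooth and may contain light rays. Both terms of the alternative occur, with any weights (Proposition \ref{exist}).

\subsection{The logical structure of the proof.}

Section \ref{core} builds a test on three systems, in which certain predictions for two pairs force the third pair to pass. Section \ref{rules} shows that signals cannot be cancelled by averaging. This gives three rules that the relation obeys almost surely. Section \ref{geometry} is purely geometric, and shows that these rules leave only i) and ii). The only external result needed is the parallel repetition theorem, stated in Section \ref{test}.

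\section{The quantum ingredient: a witness of a distant exclusion.}\label{core}

We need a strong form of the transitivity of nonlocality sought in \cite{SG,CHW,Chen}. It is only a tool here, and we prove it in full. It uses a state with positive partial transpose, built from an unextendible product basis \cite{UPB}. That states with positive partial transpose can be nonlocal was discovered by V\'ertesi and Brunner \cite{VB}, and Yu and Oh \cite{YO} gave an argument of Hardy's type.

\subsection{Exclusion schemes.}

All Hilbert spaces in this section are real and finite-dimensional; the physical ones are their complexifications. An {\em exclusion scheme} consists of a state $\rho$ on $H\otimes K$, equal to its partial transpose, and a finite family of pairs of subspaces $V_i\subset H$, $W_i\subset K$ $(i\in I)$ such that $\rho$ vanishes on each $V_i\otimes W_i$. Let $P_i$ and $P_i'$ be the projectors onto $V_i$ and $W_i$.

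A family of subspaces is {\em spanning} if it spans the whole space. It is {\em complete} if there is a POVM with one element supported in each subspace; zero elements are allowed. Let $\mathcal A$ and $\mathcal B$ each be one of these two properties. A scheme has {\em type} $(\mathcal A,\mathcal B)$ if, for every $R\subset I$, either $(V_i)_{i\in R}$ has property $\mathcal A$ or $(W_i)_{i\notin R}$ has property $\mathcal B$.

The starting point is the ``pyramid'' of \cite{UPB}. For $j\in\mathbb{Z}_5$, let $\beta_j\in\mathbb{R}^3$ be the unit vector proportional to
\[
\Big(\cos\frac{2\pi j}5,\ \sin\frac{2\pi j}5,\ h\Big),\qquad h=\sqrt{-\cos\frac{4\pi}5},
\]
and let $\gamma_j=\beta_{2j}$. Then $\beta_j\perp\beta_{j\pm2}$ and $\gamma_j\perp\gamma_{j\pm1}$, so the five vectors $\beta_j\otimes\gamma_j$ are orthonormal. The state
\[
\rho_0=\frac14\Big(\id-\sum_j\beta_j\beta_j^{\mathsf T}\otimes\gamma_j\gamma_j^{\mathsf T}\Big)
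\]
annihilates them and equals its partial transpose. Any three of the $\beta_j$ span $\mathbb{R}^3$, since no three points of a circle are collinear. The same holds for the $\gamma_j$. With $V_j=\mathbb{R}\beta_j$ and $W_j=\mathbb{R}\gamma_j$ we thus have a scheme of type (spanning, spanning).

\begin{lemma}\label{upgrade}
If a scheme of type {\rm (spanning, $\mathcal B$)} exists, so does a scheme of type {\rm (complete, $\mathcal B$)}.
\end{lemma}

\begin{proof}
Take the state $\rho^{\otimes l}$, with $l\geq3$ to be chosen. For a word $\mathbf i=i_1\dots i_l\in I^l$, put
\[
V_{\mathbf i}=\sum_{j=1}^l H^{\otimes(j-1)}\otimes V_{i_j}\otimes H^{\otimes(l-j)},\qquad
W_{\mathbf i}=W_{i_1}\otimes\dots\otimes W_{i_l}.
\]
This is again an exclusion scheme.

Let $R\subset I^l$. Colour its words red and the other words of length $l$ blue. Colour shorter words by downward induction: $s$ is red if the subspaces $V_i$ with $si$ red are spanning, and blue otherwise. By hypothesis, if $s$ is blue then the subspaces $W_i$ with $si$ blue have property $\mathcal B$.

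{\em Suppose the empty word is blue.} If a family $(W_i)$ has property $\mathcal B$, and for each $i$ a family $(W^i_k)_k$ has it, then $(W_i\otimes W_k^i)_{i,k}$ has it too. For completeness, use the POVM $F_i\otimes F^i_k$. By induction, the $W_{\mathbf i}$ with $\mathbf i$ blue have property $\mathcal B$.

{\em Suppose the empty word is red.} Let $\mathcal C$ be the cone of sums of positive operators, each supported in some $V_{\mathbf i}$ with $\mathbf i$ red. We must show that $\id\in\mathcal C$. Note that every red word extends to a red word of length $l$.

Choose red words $s_0,\dots,s_{l-1}$, each extending the previous one, with $s_0$ empty. On the $j$-th copy of $H$ define
\[
S_j=\frac1{|I|}\sum_{i:\ s_{j-1}i\ \rm red}P_i .
\]
There are finitely many spanning subfamilies. Hence $\kappa\id\le S_j\le\id$ for some $\kappa>0$ that depends only on the original scheme. The tensor product of $S_j$ with any positive operator on the other copies lies in $\mathcal C$.

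Now consider the pairs $(i,i')$ such that the words $i$ and $ii'$ are both red. For each, let $U_{ii'}=V_i\otimes H+H\otimes V_{i'}$. Let $\mathcal C_2$ be the cone generated by the positive operators supported in these subspaces. Let $\Theta$ be the sum of their projectors divided by $|I|^2$, so that $0\le\Theta\le\id$.

The symmetric operators supported in $U_{ii'}$ include $\xi\zeta^{\mathsf T}+\zeta\xi^{\mathsf T}$ for $\xi\in V_i\otimes H$ and $\zeta\in H\otimes V_{i'}$. Letting first $i'$ and then $i$ vary, we see that these operators span all symmetric operators on $H\otimes H$. A surjective linear map is open, so $\Theta$ is an interior point of $\mathcal C_2$. Thus $\Theta+\Delta\in\mathcal C_2$ whenever $\Delta$ is symmetric and $\|\Delta\|\le\eta$. The number $\eta>0$ can be chosen to depend only on the original scheme, since there are finitely many sets of pairs $(i,i')$.

Choose $l$ with $(1-\kappa)^{l-2}\le\eta$, and put $Y=\bigotimes_{j=3}^l(\id-S_j)$, so that $0\le Y\le\eta\id$. Write
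\[
\id=\big[\Theta\otimes\id+(\id-\Theta)\otimes Y\big]+(\id-\Theta)\otimes(\id-Y).
\]
In an eigenbasis of $Y$, the bracket has blocks $\Theta+\nu(\id-\Theta)$ with $0\le\nu\le\eta$. These blocks lie in $\mathcal C_2$, so the bracket lies in $\mathcal C$. The last term also lies in $\mathcal C$, because
\[
\id-Y=\sum_{j=3}^l(\id-S_3)\otimes\dots\otimes(\id-S_{j-1})\otimes S_j\otimes\id .\qedhere
\]
\end{proof}

Apply the lemma to the pyramid, exchange the two sides, and apply it again. We obtain a scheme of type (complete, complete), which is fixed from now on.

\subsection{The test.}\label{test}

\begin{lemma}\label{lemtest}
For every $\eps>0$ there is a state shared by two players $p,q$ and a witness $r$, with independent random settings $x_p,x_q,x_r$, and a test that depends only on $x_r$ and on the outcomes of the two players, such that:
\begin{itemize}
\item[a)] if each player's outcome depends only on that player's setting and on a variable independent of the three settings, the test is passed with probability at most $\eps$;
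\item[b)] if the outcomes at $p,q$ are possible, the test is passed;
\item[c)] if the outcomes at $r,p$ are possible and those at $r,q$ are possible, the test is passed.
\end{itemize}
\end{lemma}

\begin{proof}
{\em One round.} A question for $p$ is a set $Q\subset I$ such that $(V_i)_{i\in Q}$ is complete. The player performs a corresponding POVM and obtains an answer $b\in Q$. Likewise a question for $q$ is a set $Q'$ such that $(W_i)_{i\in Q'}$ is complete, and the answer is some $b'\in Q'$. Since $\rho$ vanishes on $V_i\otimes W_i$, the result $b=b'$ is impossible.

No pair of answer functions avoids $b=b'$ for all questions. Indeed, let $O$ be the set of answers that $p$ gives to at least one question. Then $I\setminus O$ is not a question for $p$, since its answer would lie outside $O$. By the type of the scheme, $O$ is a question for $q$. Its answer lies in $O$, so $p$ gives the same answer to some question.

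{\em The witness.} For $v\in V_i$, $w\in W_i$ and arbitrary $h\in H$, $k\in K$, invariance under partial transposition gives
\begin{equation}\label{orth}
\langle v\otimes k,\ \rho\,(h\otimes w)\rangle=\langle v\otimes w,\ \rho\,(h\otimes k)\rangle=0 .
\end{equation}
Let the witness hold the factor $A$ of a purification $\Psi=\sum_\alpha e_\alpha\otimes\psi_\alpha\in A\otimes H\otimes K$ of $\rho$, with the $e_\alpha$ orthonormal. The map $\Gamma\xi=\sum_\alpha\langle\xi,\psi_\alpha\rangle e_\alpha$ satisfies $\langle\Gamma\xi,\Gamma\xi'\rangle=\langle\xi,\rho\,\xi'\rangle$. By (\ref{orth}), $\Gamma(V_i\otimes K)$ is orthogonal to $\Gamma(H\otimes W_i)$. If $\Pi_i$ projects onto the first of these subspaces, then
\[
\big((\id-\Pi_i)\otimes P_i\otimes\id\big)\Psi=0,\qquad(\Pi_i\otimes\id\otimes P'_i)\Psi=0 .
\]
With setting $i$, the witness measures $\{\Pi_i,\id-\Pi_i\}$. One outcome makes $b'=i$ impossible, and the other makes $b=i$ impossible.

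{\em Repetition.} Take $m$ copies of $\Psi$. On copy $j$, draw $Q_j$, $Q_j'$ and $i_j$ uniformly and independently. The test fails if $b_j=b_j'=i_j$ for some $j$. Properties b) and c) follow at once.

For a), let $v_k$ be the largest probability with which a local strategy obtains $b_j\ne b_j'$ in all of $k$ rounds played in parallel, with $v_0=1$. We have shown that $v_1<1$. Raz's parallel repetition theorem \cite{Raz} states that, for a finite two-player game of classical value less than 1, the classical value of the $k$-fold repetition tends to zero exponentially. Thus $v_k\to0$.

Let $J$ be a random set containing each $j\le m$ independently with probability $1/|I|$. For a local strategy, averaging over the $i_j$ shows that the probability of passing is
\[
\mathbb E\prod_{j=1}^m\Big(1-\frac{1_{\{b_j=b'_j\}}}{|I|}\Big)
=\mathbb E\prod_{j\in J}1_{\{b_j\neq b_j'\}}\le\mathbb E\,v_{|J|}.
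\]
Here the questions outside $J$ act only as extra randomness. The bound tends to zero as $m\to\infty$.
\end{proof}

\section{A signal cannot be hidden in an average.}\label{rules}

In this section we assume only Postulates 1 to 3. Let $\sigma$ be the supremum of the change in probability of an event concerning the outcomes at $p$ and $q$ when the setting at $r$ is changed. The supremum is over all experiments with $\sep pqr$. Postulate 4 says that $\sigma=0$.

\subsection{Sealing a pair.}

Postulate 3 says nothing when all three stations are active. A model could use this freedom to make linked pairs fail deliberately in some runs, in order to mask a signal in others. We prevent this by giving each pair an additional test that unlinked stations almost never pass.

Fix three distinct points $p,q,r$ and $\eps>0$. Use four independent copies of the arrangement of Lemma \ref{lemtest}. In the {\em main} copy, $p$ and $q$ are the players and $r$ is the witness. Each of the three pairs of stations also plays one further copy, its {\em seal}, in which the witness's system is discarded. Each station performs the product of its measurements on the copies it shares.

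All the random settings of the four copies are drawn independently of one another and of $\lambda$, even those that are not used. Unless stated otherwise, all three stations are active. We consider three kinds of event:
\begin{itemize}
\item $L_{ab}$: the stations $a$ and $b$ are linked;
\item $K_{ab}$: their outcomes, including those of the seals, are possible;
\item $G$: the main test is passed.
\end{itemize}
By Lemma \ref{lemtest},
\begin{equation}\label{incl}
K_{pq}\subset G,\qquad K_{rp}\cap K_{rq}\subset G .
\end{equation}

\begin{lemma}\label{seal}
Let $a,b,s$ be the three stations in any order. If $\sep abs$, then
\[
\Prob(L_{ab}\setminus K_{ab})\le\eps+\sigma .
\]
\end{lemma}

\begin{proof}
With $s$ idle, Postulate 3 gives $\Prob(K_{ab})\ge\Prob(L_{ab})$. For each choice of the random settings, $K_{ab}$ concerns only the outcomes at $a$ and $b$. So with $s$ active,
\[
\Prob(K_{ab})\ge\Prob(L_{ab})-\sigma .
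\]

Now fix $\lambda$ outside $L_{ab}$, and fix all random settings except those of the seal of $a,b$. The setting at $s$ is then fixed. By Postulate 2, the answers of $a$ and $b$ in their seal form a local strategy. Since $K_{ab}$ implies that this seal is passed, $\Prob(K_{ab}\setminus L_{ab})\le\eps$.

Hence $\Prob(K_{ab}\cap L_{ab})\ge\Prob(L_{ab})-\sigma-\eps$.
\end{proof}

\subsection{Three rules.}

\begin{lemma}\label{three}
For distinct points $p,q,r$, the following bounds hold.
\begin{itemize}
\item[(F)] If $\sep pqr$, then
$\Prob(r\Rightarrow p,\ r\Rightarrow q,\ p\text{ and }q\text{ unlinked})\le2\sigma$.
\item[(M)] If $\sep rpq$ and $\sep rqp$, then
$\Prob(p\Rightarrow r,\ q\Rightarrow r,\ p\text{ and }q\text{ unlinked})\le2\sigma$.
\item[(T)] If all three conditions hold, then
$\Prob\big((L_{rp}\cap L_{rq})\setminus L_{pq}\big)\le4\sigma$.
\end{itemize}
\end{lemma}

The {\em fork} (F) is the arrangement of \cite{Barnea}. The {\em merge} (M) is that of \cite{SG,CHW}. What matters here is that the bounds hold whatever the model does in the other runs.

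\begin{proof}
In each case let $E$ be the event to be bounded. It is disjoint from $L_{pq}$, and its probability does not depend on the experiment.

First suppose $\sep pqr$. With $r$ idle, the players follow a local strategy outside $L_{pq}$, so $G$ has probability at most $\Prob(L_{pq})+\eps$. With $r$ active, therefore,
\begin{equation}\label{upper}
\Prob(G)\le\Prob(L_{pq})+\eps+\sigma .
\end{equation}
Lemma \ref{seal} and (\ref{incl}) give $\Prob(G\cap L_{pq})\ge\Prob(L_{pq})-\eps-\sigma$. Subtracting this from (\ref{upper}), we obtain
\begin{equation}\label{key}
\Prob(G\setminus L_{pq})\le2(\eps+\sigma).
\end{equation}

(F) On $E$, the outcomes at $r$ and $p$ are the same as if $q$ were idle. So $K_{rp}$ holds almost surely on $E$, by Postulate 3, and likewise $K_{rq}$. Thus $E\subset G\setminus L_{pq}$ up to a null set, and $\Prob(E)\le2(\eps+\sigma)$.

(M) Apply Lemma \ref{seal} to the pairs $rp$ and $rq$. With (\ref{incl}), this gives $\Prob(E\setminus G)\le2(\eps+\sigma)$. On $E$, each player's outcome depends only on $\lambda$ and on that player's setting. Hence $\Prob(E\cap G)\le\eps$, and $\Prob(E)\le3\eps+2\sigma$.

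(T) As in (M), $\Prob(E\setminus G)\le2(\eps+\sigma)$. By (\ref{key}), $\Prob(E\cap G)\le2(\eps+\sigma)$.

In each case, let $\eps\to0$.
\end{proof}

When the relation is not random, Postulate 2 can be weakened to let active stations relay influences along chains of arrows. Lemma \ref{seal} then follows directly from Postulate 3 and the definition of $\sigma$. The bound (\ref{upper}) uses locality only with the third station idle, and the arrangements (F) and (M) contain no chain to relay. Theorem \ref{main} therefore also covers fixed influences of finite range with relays, of the kind considered in \cite{SBSG}.

\section{From three events to the whole of spacetime.}\label{geometry}

Assume now that $\sigma=0$. Let $D\subset M$ be the countable set of points with rational coordinates. Almost surely, none of the events in Lemma \ref{three} occurs for any triple of points of $D$ satisfying the corresponding conditions. We fix such a realisation. From here on, (F), (M) and (T) are rules which conclude that $p$ and $q$ are linked, for $p,q,r\in D$.

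\subsection{Screened points.}

Call a point $y\in M$ {\em past-screened} if $r\to s\ll y$ always implies $r\le y$. Call it {\em future-screened} if $y\ll s\to r$ always implies $y\le r$. If every point is past-screened, then i) holds: given $r\to s$, let $y\gg s$ tend to $s$ to obtain $r\le s$.

\begin{lemma}\label{local}
A point that is not past-screened has an open neighbourhood in which any two rational points are linked.
\end{lemma}

\begin{proof}
Let $r\to s\ll y$ with $r\not\le y$. Some retarded time has $u(r)>u(y)$. Choose a rational $r'\ll r$ with $u(r')>u(y)$. The set $I^+(s)\cap\{u<u(r')\}$ is an open neighbourhood of $y$. For any two rational points $p,q$ in it, (\ref{strict}) gives $r'\Rightarrow p$ and $r'\Rightarrow q$, and $\sep pq{r'}$ holds. Apply (F).
\end{proof}

\subsection{Screening spreads.}

\begin{lemma}\label{cross}
Let $y,y'$ be spacelike separated. Suppose either that both are past-screened and $x$ lies on the boundary of both past cones, or that both are future-screened and $x$ lies on the boundary of both future cones. Then $x$ is both past-screened and future-screened.
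\end{lemma}

\begin{proof}
In the first case, consider the open sets
\[
X=I^-(y)\setminus J^-(y'),\qquad X'=I^-(y')\setminus J^-(y).
\]
No point of $X$ is linked to a point of $X'$. For example, $p\to q\ll y'$ would imply $p\le y'$, which is false for $p\in X$.

The vectors $y-x$ and $y'-x$ are positive multiples of $(1,n)$ and $(1,n')$, with $n\ne n'$. Put $u=u_n$ and $u'=u_{n'}$. Then $J^-(y)\subset\{u\le u(x)\}$. Moreover, if $u(w)<0$ then $x+\delta w\ll y$ for small $\delta>0$. The same statements hold for $y'$ and $u'$. Consequently,
\begin{equation}\label{split}
u(w)<0<u'(w)\quad\text{implies}\quad x+\delta w\in X,\quad x-\delta w\in X'\quad\text{for all small }\delta>0 .
\end{equation}

In the second case, take $X=I^+(y)\setminus J^+(y')$ and $X'=I^+(y')\setminus J^+(y)$. These sets are again mutually unlinked. The same reasoning gives (\ref{split}), with the names of the two retarded times exchanged. The rest of the proof uses only (\ref{split}) and the absence of links between $X$ and $X'$.

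{\em The point $x$ is past-screened.} By (\ref{split}), every neighbourhood of $x$ contains a rational point of $X$ and a rational point of $X'$. These are unlinked, so Lemma \ref{local} applies.

{\em The point $x$ is future-screened.} Suppose instead that $x\ll s\to r$ with $x\not\le r$. Choose a rational $r'\gg r$ with $x\not\le r'$. The directions $m$ for which $u_m(r')<u_m(x)$ form a nonempty open subset of the sphere. Since $d\ge2$, we can choose such an $m$ with $u_m\ne u,u'$.

Three distinct retarded times are linearly independent, because no three points of a sphere are collinear. So there is a vector $w=(w_0,\vec w)$ with
\[
u(w)=-1,\qquad u'(w)=1,\qquad u_m(w)=0 .
\]
The first two equations force $|w_0|<|\vec w|$. Hence $m$ is not parallel to $\vec w$, and the function $k\mapsto u_k(w)$ on the sphere takes both signs arbitrarily near $m$. We thus find retarded times $u^-,u^+$ with
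\[
u^-(w)<0<u^+(w),\qquad u^\pm(r')<u^\pm(x).
\]

For small $\delta>0$, put $p=x+\delta w\in X$ and $q=x-\delta w\in X'$. Both lie in $I^-(s)$. The retarded time $u^-$ shows $\sep{r'}pq$, and $u^+$ shows $\sep{r'}qp$. All these conditions are open, so we may move $p$ and $q$ slightly to make them rational.

By (\ref{strict}), $p\Rightarrow r'$ and $q\Rightarrow r'$. Rule (M) then links $p\in X$ to $q\in X'$, a contradiction.
\end{proof}

\begin{lemma}\label{spread}
If two past-screened points are spacelike separated, then every point is past-screened.
\end{lemma}

\begin{proof}
Call a point {\em screened} if it is both past-screened and future-screened. The statement of Lemma \ref{cross} is unaffected by a change of inertial frame or of scale. We may therefore take the two points to be $(0,\pm1,0)$, where any further coordinates are zero.

The points $h(s)=(-\cosh s,\,0,\,\sinh s)$ lie on the boundary of both past cones, so they are screened. Any two of them are spacelike separated.

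For $z_0=(1,3,0)$, the squared interval $\Delta t^2-|\Delta\vec x|^2$ between $z_0$ and $h(s)$ equals $2\cosh s-7$. It is negative at $s=0$ and positive at $s=\pm3$. These signs persist when $z_0$ is replaced by any nearby point $z$. Every such $z$ therefore lies on the boundary of the future cones of two distinct points $h(s)$. By Lemma \ref{cross}, the screened points contain a nonempty open set $U$.

Let $k\ne0$ be a null vector, future- or past-directed, and let $x\in U$. Then $x$ lies on one half of the light cone of $x+k$. Since $d\ge2$, the set $U$ contains a point $x'$ on the same half and on a different generator. The points $x$ and $x'$ are spacelike separated, so Lemma \ref{cross} shows that $x+k$ is screened.

Thus the open set $U+k$ also consists of screened points. Every vector is a sum of two null vectors, possibly zero, so every point is screened.
\end{proof}

\subsection{The construction of absolute time.}

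\begin{proof}[Proof of Theorem \ref{main}]
Suppose that i) fails, and let $Z$ be the set of past-screened points. By Lemma \ref{spread}, $Z$ contains no spacelike pair. In particular $D\setminus Z$ is dense, since every nonempty open set contains two simultaneous rational points.

{\em Any two points $p,q$ of $D\setminus Z$ are linked.} We may assume that they are spacelike separated. Choose a nonzero rational, purely spatial vector orthogonal to $q-p$. Together with $q-p$, it defines a spacelike plane $\Sigma$ through $p$ and $q$, in which rational points are dense.

The plane $\Sigma$ contains at most one point of $Z$, so some path in $\Sigma\setminus Z$ joins $p$ to $q$. Cover this path by a finite chain of overlapping neighbourhoods given by Lemma \ref{local}. In the overlaps, choose rational points of $\Sigma$ so as to obtain a sequence
\[
p=x_0,\ x_1,\ \dots,\ x_k=q
\]
in which consecutive points are linked. Each intermediate point can be chosen off the line $pq$ and off the line through $p$ and the preceding intermediate point. Then $p,x_j,x_{j+1}$ are non-collinear for $1\le j<k$, and rule (T) applies to them. By induction, $p$ is linked to every $x_j$, and hence to $q$.

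{\em The time function.} For $a,b\in D$, write $a\preceq b$ if a finite chain of arrows through rational points leads from $a$ to $b$. Enumerate $D=\{a_1,a_2,\dots\}$ and put
\[
\tau(b)=\sum_{k:\ a_k\preceq b}2^{-k}.
\]
If $a\to b$ then $\tau(a)\le\tau(b)$. If $a\ll b$ then $\tau(a)<\tau(b)$, since Postulate 1 excludes $b\preceq a$. For $p\in M$, define
\[
T(p)=\sup_{a\in D,\ a\ll p}\tau(a),\qquad T^+(p)=\inf_{b\in D,\ b\gg p}\tau(b).
\]
Then $p\ll q$ implies $T(p)\le T^+(p)<T(q)$. In particular, $T$ increases strictly along timelike curves.

Both functions are semicontinuous, and $T$ is continuous wherever $T=T^+$. Along a line parallel to the time axis, the intervals $[T,T^+]$ are pairwise disjoint. The Borel set $N=\{T<T^+\}$ therefore meets each such line in a countable set, and has measure zero. Each level set of $T$ meets each such line at most once, and also has measure zero.

Suppose $T^+(p)<T(q)$. By density, there are $a,b\in D\setminus Z$ with $p\ll a$, $b\ll q$ and $\tau(a)<\tau(b)$. These two points are linked, and $b\to a$ is excluded, so $a\to b$. With (\ref{strict}), we have shown that
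\begin{equation}\label{order}
T^+(p)<T(q)\quad\text{implies}\quad p\Rightarrow q .
\end{equation}
This proves ii). Under ii) almost all pairs are linked, so i) and ii) exclude each other.

{\em The probability of a link.} Up to a null set, ii) is the measurable event that some rational spacelike pair is linked. Outside this event no spacelike pair is linked, which gives the upper bound $\pi$.

The functions $T$ and $T^+$ are built from countably many of the events $\{a\to b\}$. They are therefore jointly measurable in the point and the realisation. For almost every realisation of type ii), almost every pair $(p,q)$ satisfies the hypothesis of (\ref{order}) in one order or the other. By Fubini's theorem, almost every pair is linked with probability at least $\pi$.
\end{proof}

\section{Return to the EPR alternative.}\label{return}

\subsection{Both terms are realised.}

\begin{proposition}\label{exist}
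Postulates 1 to 4 can be satisfied with the light-cone relation. They can be satisfied with the relation $T(p)\le T(q)$, for any continuous function $T$ that increases strictly along future-directed timelike curves. They can also be satisfied with any measurable random mixture of these relations.
\end{proposition}

\begin{proof}
All these relations satisfy Postulate 1. Let $\lambda$ contain an independent uniform random number for each station.

For the relation defined by $T$, order the stations by $T$ and break ties by their labels. Draw each outcome from its Born distribution conditioned on the preceding settings and outcomes, as in \cite{Bancal}. The joint law is the quantum one, and the other postulates follow.

For the light cone, suppose exactly one other active station lies in the causal past of a given station. That station then uses its Born distribution conditioned on the earlier setting and outcome. In all other cases it uses its Born marginal. Postulates 2 and 3 hold by construction. Postulate 4 holds because $\sep pqr$ excludes both $r\le p$ and $r\le q$.

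Finally, the postulates are preserved by mixing.
\end{proof}

\subsection{What a single Bell test implies.}

\begin{corollary}\label{bell}
Assume Postulates 1 to 4. Suppose the model gives a CHSH value $B>2$ at one spacelike pair of points, with the third station idle. Then absolute time holds with probability
\[
\pi\ge\frac{B-2}2 ,
\]
and the model violates a Bell inequality at almost every spacelike pair in $M$.
\end{corollary}

\begin{proof}
Conditioned on i), the CHSH value is at most 2, and it is always at most 4. So $B\le2+2\pi$. Now take the test of Lemma \ref{lemtest} with $\eps<\pi$ and the witness idle. By Postulate 3 and Theorem \ref{main}, almost every spacelike pair passes it with probability at least $\pi$. The local bound is $\eps$.
\end{proof}

The probability of a link thus cannot decay with distance, depend on direction, or change with the epoch, except on a null set of pairs. In particular, consider a model whose influences almost surely stay within some cone of finite speed. The speed and the frame may be random, with any law, and the speed need not be bounded. Such a model has $\pi=0$, so it either satisfies all Bell inequalities at spacelike separation or sends signals.

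The proof also shows how Postulate 4 must fail. Suppose Postulates 1 to 3 hold and, with positive probability, neither i) nor ii) does. Then one of the events of Lemma \ref{three} has positive probability for some rational triple, and $\sigma$ is at least a quarter of that probability. For a non-random relation this gives $\sigma\ge1/4$.

\subsection{Chance does not restore relativity.}

One might hope that each run selects an absolute time while the law of the selection selects none. Drezet \cite{Drezet} has considered distributions of foliations and noted a difficulty with their normalisation. In a different setting, Bombelli, Henson and Sorkin \cite{BHS} used the absence of an invariant probability law on frames. The following statement covers all the relations considered here, and uses Postulate 1 alone.

\begin{theorem}\label{poincare}
If the law of the relation is invariant under the proper orthochronous Poincar\'e group, then every spacelike pair is almost surely unlinked.
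\end{theorem}

\begin{proof}
Since $d\ge2$, the group acts transitively on ordered spacelike pairs of a given proper length $\ell$. So $\Prob(p\to q)=f(\ell)$ for such pairs.

Given $\ell$ and $\ell'$, choose $R>\max(\ell,\ell')$ and put
\[
q=\big(-\sqrt{R^2-\ell^2},R,0\big),\qquad q'=\big(\sqrt{R^2-\ell'^2},R,0\big).
\]
Then $q\ll q'$, so $0\to q$ implies $0\to q'$, and $f(\ell)\le f(\ell')$. Hence $f$ is constant.

Let $(p,q)$ be spacelike and let $e$ be a small future-directed timelike vector. For all $(p',q')$ near $(p,q)$,
\[
\{p+e\to q-e\}\ \subset\ \{p'\to q'\}\ \subset\ \{p-e\to q+e\}.
\]
The two outer events have the same probability. So the event $\{p\to q\}$, taken up to null sets, is locally constant in $(p,q)$. The set of ordered spacelike pairs is connected when $d\ge2$. All these events therefore coincide up to null sets.

Finally take $p\ll p'$, both spacelike to $q$. The events $\{p'\to q\}$ and $\{q\to p\}$ coincide almost surely. By Postulate 1 they are also incompatible. Hence $f=0$.
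\end{proof}

Under Postulates 1 and 2, a model that violates a Bell inequality at spacelike separation must therefore break Poincar\'e invariance in the law of its influences, and not only in individual runs.

\section{Conclusion.}

The dependence at a distance that Roussel drew from EPR has, under Postulates 1 to 4, very little freedom. If it is present anywhere in a run, it is present almost everywhere in that run, and it defines an absolute time. For these models, the answer to the question of \cite{SBSG} is that an instantaneous connection of unlimited range is the last option. The simultaneity in question need not be that of an inertial frame.

The scope of this result is that of its hypotheses. It concerns classical causal explanations with free settings, in flat spacetime with at least two space dimensions. It assumes that the law of the influences depends neither on the settings nor on the prepared state. It therefore does not cover foliations determined by the wave function \cite{Durr}, or influences tied to the motion of the apparatus. It does not apply to interpretations that give up causal explanation, and it does not make the time $T$ observable.

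The test used in the proof requires large systems and exact quantum certainties. It is an argument of principle, and for a laboratory test of finite speeds the inequalities of \cite{Li} remain the appropriate tool. Whether small and noisy systems can enforce the three rules of Section \ref{rules} is left open.

\end{document}
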